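\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{proposition}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vh}{\frac{1}{2}}

\title{Degenerate principal series built on Aubert duals of tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be a split symplectic, odd special orthogonal or odd general spin group over a $p$-adic field. We decompose every representation of $G_n$ induced from a Zelevinsky segment representation and the Aubert dual of an irreducible tempered representation. Equivalently, we decompose every standard module induced from one essentially square-integrable representation and a tempered one. All these representations are multiplicity free, and their composition factors are given by an explicit rule involving Dyck words. The length is unbounded, and we find its sharp bound in terms of the Jordan blocks.
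\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC2020:} primary 22E50; secondary 22E35, 55N33}
\footnotetext{\textit{Keywords:} degenerate principal series, standard modules, multiplicity one, intersection cohomology}}

\section{Introduction}

We work over a non-archimedean local field $F$ of characteristic zero, and $G_n$ is one of the split groups $Sp(2n,F)$, $SO(2n+1,F)$, $GSpin(2n+1,F)$. Our purpose is to find the composition factors, with their multiplicities, of
\begin{equation}\label{dps}
\zeta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\widehat{\pi}.
\end{equation}
Here $\zeta([\nu^{-b}\rho,\nu^{-a}\rho])$ is any Zelevinsky segment representation, and $\widehat\pi$ is the Aubert dual of any irreducible tempered representation $\pi$. If $\rho$ is a character and $\pi$ is the Steinberg representation, then (\ref{dps}) is induced from a character of a maximal parabolic subgroup. This is the setting of the work of Gustafson \cite{Gu}, Kudla--Rallis \cite{KR} and Jantzen \cite{Ja}.

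Kim, Liu and Mati\'c \cite{KLM} decomposed (\ref{dps}) when $\pi$ is the irreducible subrepresentation of $\nu^x\rho'\times\nu^{x-1}\rho'\times\cdots\times\nu^{\alpha}\rho'\rtimes\sigma$, where $\rho'$ and $\sigma$ are cuspidal and $\alpha>0$ is their reducibility point. They found that it is multiplicity free, of length at most four. Their starting point is the Aubert dual of (\ref{dps}),
\begin{equation}\label{gps}
\delta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\pi,
\end{equation}
whose composition series for strongly positive $\pi$ is due to Mui\'c \cite{Mu1}, with a correction in \cite{Ma}. For more general $\pi$ there are reducibility criteria \cite{Mu2,Mu3} and results on irreducible subrepresentations \cite{At,Ma}. Composition series are also known for certain related families \cite{Bo,Ci}. To our knowledge, neither the list of composition factors of (\ref{gps}) nor multiplicity one was known for a general discrete series $\pi$.

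We prove that (\ref{dps}) and (\ref{gps}) are multiplicity free for every tempered $\pi$ and every segment, and we list their composition factors (Theorems \ref{thmbad} and \ref{thmgood}). The bound four does not persist. If $r$ Jordan blocks of $\pi$ are linked with the segment, the largest possible length is
\[
3,\ 4,\ 9,\ 20,\ 45,\ 101,\ \ldots\qquad\text{for } r=0,1,2,3,4,5,\ldots,
\]
and it is attained by discrete series (Theorem \ref{thmlength}).

Our statements differ from those of \cite{KLM} in two further respects. That paper also allows fields of odd characteristic, which we do not treat. Moreover, we give the Langlands data of the factors of (\ref{gps}), and the factors of (\ref{dps}) are described as their Aubert duals. For symplectic and orthogonal groups, the algorithms of \cite{AM,LM} convert this description into Langlands data.

We do not use Jacquet modules. We use the $p$-adic Kazhdan--Lusztig formula, conjectured by Zelevinsky and Vogan \cite{Ze,Vo} and proved for our groups by Solleveld \cite{So}, building on Lusztig \cite{Lu} and Aubert--Moussaoui--Solleveld \cite{AMS}. It expresses multiplicities through stalks of intersection complexes, and our contribution is to evaluate these stalks in closed form. On a transversal slice, taken modulo a finite group, the question becomes one about the square root of a product of linear forms $D_j$ and $D_j-D_{j-1}$. The coordinates $D_j$ were suggested by the known relation between varieties of Langlands parameters and orbits of symmetric subgroups on flag varieties \cite{BT,DHXZ}, although the proofs do not use that relation. Rules of Dyck type for ordinary Kazhdan--Lusztig polynomials go back to \cite{LS}.

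Section 2 fixes the notation, states the results we quote, constructs the slice and computes the basic stalk. The answer depends on a parity $\kappa\in\{1,-1,0\}$. The easy case $\kappa\ne1$ is settled in Section 3, and the main case $\kappa=1$ in Section 4. Section 5 deals with the length, the comparison with \cite{KLM} and examples. The three families of groups are treated together.

\section{Preliminaries}

We write $\times$ and $\rtimes$ for normalized parabolic induction, $\nu=|\det|$, and $R(G)$ for the sum of the Grothendieck groups of finite length representations of the groups $G_n$. The letter $\rho$ denotes an irreducible unitary cuspidal representation of a general linear group, and also the corresponding representation of the Weil group $W_F$. The unique irreducible subrepresentation and the unique irreducible quotient of $\nu^q\rho\times\nu^{q-1}\rho\times\cdots\times\nu^p\rho$ are denoted by $\delta([\nu^p\rho,\nu^q\rho])$ and $\zeta([\nu^p\rho,\nu^q\rho])$.

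Let $\delta_1,\ldots,\delta_k$ be essentially square-integrable with negative exponents, and let $\tau$ be tempered. Then $L(\delta_1,\ldots,\delta_k;\tau)$ is the Langlands subrepresentation of $\delta_1\times\cdots\times\delta_k\rtimes\tau$, the $\delta_i$ being first arranged by increasing exponent. Empty segments are omitted. We call the class of this induced representation in $R(G)$ the standard module of $L(\delta_1,\ldots,\delta_k;\tau)$.

The Aubert involution \cite{Au}, normalized to preserve irreducible representations, commutes with parabolic induction in $R(G)$. It interchanges the representations $\delta$ and $\zeta$ of a segment. Hence it takes the composition factors of (\ref{gps}) bijectively to those of (\ref{dps}), preserving multiplicities.

Fix an irreducible tempered representation $\pi$. Let $\omega$ be its central character in the $GSpin$ case, and let $\omega=1$ otherwise. Put $\rho^*=\widetilde\rho\otimes\omega$ and
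\[
[p,q]_\rho=\rho|\cdot|^{(p+q)/2}\otimes S_{q-p+1},
\]
where $S_d$ is the irreducible $d$-dimensional representation of $SL(2,\C)$ and $S_0=0$.

We view an $L$-parameter $\phi$ as a representation of $W_F\times SL(2,\C)$ on a space $\mathcal V$ with a non-degenerate form, with similitude character $\omega$. The form is symmetric for $Sp(2n,F)$ and alternating otherwise. Let $I$ be its isometry group. A summand $[-x,x]_\rho$ has \emph{good parity} if it carries a non-degenerate form with similitude character $\omega$ and with the same symmetry as that of $\mathcal V$. Let $A_\phi$ be the component group of the centralizer of $\phi$ in $I$. This centralizer has an orthogonal factor for each isomorphism class of summands of good parity, and its other factors are connected. So a character $\epsilon$ of $A_\phi$ is a sign function on these classes. It is trivial on $-1\in I$ exactly when the product of its values, counted with multiplicity, is $1$. In that case we call $(\phi,\epsilon)$ an enhanced parameter.

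Put $\lambda(w)=\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$, let $H_\lambda$ be the centralizer of $\lambda$ in $I$, and let
\[
X_\lambda=\{N\in\mathrm{Lie}(I):\lambda(w)N\lambda(w)^{-1}=|w|N\text{ for all }w\in W_F\}.
\]
The parameters $\phi'$ with the same $\lambda$ correspond to the $H_\lambda$-orbits $\cO_{\phi'}$ in $X_\lambda$. A character $\eta$ of $A_{\phi'}$ gives an equivariant local system $\cL_\eta$ on $\cO_{\phi'}$. Intersection complexes are normalized so that the local system sits in degree zero.

\begin{thrm}[{\cite[Theorems C and D]{AMS}, \cite[Theorems D and E]{So}}]\label{KL}
Enhanced parameters classify the irreducible representations of $G_n$ (with central character $\omega$ in the $GSpin$ case), and the following hold.
\begin{enumerate}[(i)]
\item Tempered representations correspond to bounded parameters. Their labels agree with those given by endoscopy and Jordan blocks \cite{Ar,MT}.
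\item The parameter of $L(\delta([\nu^{p_1}\rho_1,\nu^{q_1}\rho_1]),\ldots;\tau)$ is obtained from that of $\tau$ by adding all $[p_i,q_i]_{\rho_i}\oplus[-q_i,-p_i]_{\rho_i^*}$ and keeping the sign function.
\item All factors of the standard module of $(\phi,\epsilon)$ have the same $\lambda$ as $\phi$. For $N_0\in\cO_\phi$, the representation labelled by $(\phi',\eta)$ occurs with multiplicity
\[
\sum_i\dim\mathrm{Hom}_{A_\phi}\big(\epsilon,\mathcal H^i(\IC(\cO_{\phi'},\cL_\eta))_{N_0}\big).
\]
\end{enumerate}
\end{thrm}

The cited papers use centralizers in the dual group or in its derived group. These differ from ours only by scalars, which act trivially on $X_\lambda$. The theorem rests on the endoscopic classification of cuspidal representations by Arthur and M{\oe}glin, as recalled in \cite[Theorem A]{AMS}.

Let $(\phi_\pi,\epsilon)$ be the enhanced parameter of $\pi$. Fix $\rho$ and real numbers $a,b$ with $b-a\in\Z_{\ge0}$. Replacing $(\rho,a,b)$ by $(\rho^*,-b,-a)$ does not change (\ref{dps}) or (\ref{gps}) in $R(G)$, so we may take $a+b\ge0$.

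The case $a+b=0$ belongs to the classification of tempered representations \cite{AMS,Ar,MT}. There (\ref{gps}) is the multiplicity free sum of the one or two representations with parameter $\phi_\pi\oplus[-b,b]_\rho\oplus[-b,b]_{\rho^*}$ whose sign function extends $\epsilon$. \emph{From now on $a+b>0$.} Then (\ref{gps}) is the standard module of $(\phi,\epsilon)$, where
\[
\phi=\phi_\pi\oplus[-b,-a]_\rho\oplus[a,b]_{\rho^*}.
\]

Put $\kappa=0$ if $\rho\not\cong\rho^*$ or $2b\notin\Z$. Otherwise put $\kappa=1$ if $[-b,b]_\rho$ has good parity, and $\kappa=-1$ if it does not. Call $x\in b+\Z$ \emph{linked} if $[-x,x]_\rho$ is a non-zero summand of $\phi_\pi$ and
\[
-a<x<b,\qquad x\ge a-1.
\]
Let $x_1\le\cdots\le x_r$ be the linked numbers, each repeated according to its multiplicity in $\phi_\pi$, and set
\[
x_0=-a,\qquad x_{r+1}=b.
\]

We now describe the relevant part of $X_\lambda$. Let $V=\bigoplus_{i\in-b+\Z}V_i$, where $V_i=\mathrm{Hom}_{W_F}(\rho|\cdot|^i,\lambda)$. If $\kappa=0$, let $X$ be the space of endomorphisms of $V$ of degree one, and let $H$ be the group of graded automorphisms. If $\kappa\neq0$, then $V$ inherits a form pairing $V_i$ with $V_{-i}$, for which $X_\lambda$ acts by skew-adjoint operators. We multiply it by $(-1)^{b-i}$ on $V_i\times V_{-i}$. The new form satisfies $(w,v)=\kappa(v,w)$, and $X_\lambda$ acts by self-adjoint operators. In this case $X$ is the space of self-adjoint operators of degree one, and $H$ is the group of graded isometries.

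In all cases $X_\lambda=X\times X'$ and $H_\lambda=H\times H'$, where the second factors come from the remaining constituents of $\lambda$. An element $N\in X$ splits $V$ into graded Jordan blocks, which we call \emph{strings}. A string $[p,q]$ has one basis vector in each degree $p,\ldots,q$, has centre $(p+q)/2$, and corresponds to a summand $[p,q]_\rho$. The strings determine the orbit of $N$.

From now on $N_0\in X$ is the point given by $\phi$. The space $V$ is spanned by
\[
f_i\quad(-b\le i\le-a),\qquad e_i\quad(a\le i\le b),\qquad v[i]\quad(v\in U_x,\ |i|\le x).
\]
Here $U_x$ is the multiplicity space of $[-x,x]_\rho$ in $\phi_\pi$, for $x\in b+\Z$, and $v[i]$ is the copy of $v$ in degree $i$. The operator $N_0$ raises each index by one, and vectors with an index out of range are zero. If $\kappa=0$, the vectors $e_i$ are absent, and we read them and all values of the form as zero. If $\kappa\ne0$, each $U_x$ has a non-degenerate form of sign $\kappa$. The form on $V$ is then given by $(e_i,f_{-i})=1$ and $(v[i],w[-i])=(v,w)$ for $v,w\in U_x$.

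Let $u=(u_x)$, where $u_x\in U_x$ and $u_x=0$ unless $x$ is linked. Let $z\in\C$, where $z=0$ unless $\kappa=1$ and $a\le\vh$. Define $N=N(z,u)\in X$ by
\begin{align*}
Ne_i&=e_{i+1},\\
Nv[i]&=v[i+1]+\delta_{i,x}(v,u_x)e_{x+1}\qquad(v\in U_x),\\
Nf_i&=f_{i+1}+u_{-i-1}[i+1]+\tfrac z2(\delta_{i,a-1}+\delta_{i,-a})e_{i+1}.
\end{align*}
These operators form an affine subspace $S\subset X$ through $N_0$.

If $\kappa=1$, fix an orthonormal basis of every $U_x$, and let $A\subset H$ be the group of sign changes of the basis vectors. Otherwise let $A$ be trivial. The group $A$ preserves $S$, fixes $N_0$, and maps onto the component group of the stabilizer of $N_0$ in $H$. Thus $\epsilon$ defines a character of $A$.

We use the standard properties of intersection complexes \cite{BBD,GM}. In particular, they are local in the analytic topology, and they are compatible with smooth pull-back, finite push-forward and external products.

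\begin{lemma}\label{slice}
A representation labelled by $(\phi',\eta)$ can occur in (\ref{gps}) only if its orbit and local system on $X'$ are those of $(\phi,\epsilon)$. Assume this, and let $\cO\subset X$ be its orbit. Then its multiplicity is the dimension of the $\epsilon$-isotypic part, under $A$, of the total stalk cohomology of $\IC(\cO\cap S,\cL_\eta)$ at $N_0$. It is zero if $\cO\cap S=\emptyset$.
\end{lemma}

\begin{proof}
Under the trace pairing, the annihilator of the tangent space to the orbit of $N_0$ consists of the operators $Y$ of degree $-1$ which commute with $N_0$ and, if $\kappa\ne0$, are self-adjoint. A non-zero commuting map of degree $-1$ from a string $[p,q]$ to a string $[p',q']$ exists exactly when $p'<p\le q'+1\le q$, and it is unique up to a scalar.

There is no such map between strings of centre zero. The same calculation on $X'$ therefore shows that the orbit of $\phi$ there is open. By Theorem \ref{KL} this gives the first assertion, and reduces the multiplicity to a stalk on $X$.

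On $V$, the possible components of $Y$ are the following.
\begin{itemize}
\item The maps $v[i]\mapsto l_x(v)f_{i-1}$, for $x$ linked and $l_x\in U_x^*$, together with their adjoints if $\kappa\ne0$.
\item The map $e_i\mapsto cf_{i-1}$. It requires $a\le\vh$, and for $c\ne0$ it is self-adjoint only if $\kappa=1$.
\end{itemize}
We get $\mathrm{tr}\,Y(N(z,u)-N_0)=cz+2\sum_x l_x(u_x)$, without the factor $2$ if $\kappa=0$. So no non-zero $Y$ annihilates $S-N_0$, and the action map $H\times S\to X$ is smooth at $(1,N_0)$.

The element of $H$ given by $e_i\mapsto se_i$, $f_i\mapsto s^{-1}f_i$, $v[i]\mapsto v[i]$ takes $N(z,u)$ to $N(s^2z,su)$. As this contracts $S$ to $N_0$, the action map is smooth everywhere. Smooth pull-back and equivariance now give an $A$-equivariant isomorphism $\IC(\cO,\cL_\eta)|_S\cong\IC(\cO\cap S,\cL_\eta)$.
\end{proof}

Fix $N(z,u)\in S$. For $x<x'$ in $\{x_0,\ldots,x_{r+1}\}$, call the interval $(x,x']$ \emph{null} if
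\[
z+\sum_{y\le x}(u_y,u_y)=0\qquad\text{and}\qquad u_y=0\ \text{ for }x<y<x'.
\]
Subintervals of null intervals are null, and so is the union of two intersecting null intervals. Hence the maximal null intervals are disjoint.

\begin{lemma}\label{strings}
The strings of $N(z,u)$ with negative centre are the non-empty ones among the $[-x',x]$, where $(x,x']$ runs over the maximal null intervals. If $\kappa\ne0$, the strings with positive centre are their mirror images. If $\kappa=0$, there are none.
\end{lemma}

\begin{proof}
For $|q|\le y$, let $k(y,q)$ be the dimension of the kernel of $N^{q+y}:V_{-y}\to V_q$. It counts the strings containing $-y$ but not $q$, and these all have negative centre. For $-y\le q<y$, the multiplicity of the string $[-y,q]$ is
\[
k(y,q+1)-k(y,q)-k(y+1,q+1)+k(y+1,q).
\]
So it suffices to compute $k$.

The map sends $U_x[-y]$ isomorphically to $U_x[q]$ for $x\ge y$. If $e_{-y}\ne0$, it sends $e_{-y}$ to $e_q\neq0$. If $q\le-a$ and $f_{-y}\ne0$, the image of $f_{-y}$ has a non-zero $f_q$-component. Hence $k(y,q)=0$ unless $q>-a$ and $a\le y\le b$. In that case $e_{-y}=0$, and
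\begin{equation}\label{power}
N^{q+y}f_{-y}=\sum_{q\le x<y}u_x[q]+\Big(z+\sum_{x<q}(u_x,u_x)\Big)e_q .
\end{equation}
Here we used that $-q\le a-1\le x$ for linked $x$. If $e_q=0$, its coefficient is zero as well.

It follows that $k(y,q)=1$ if $y\ge a$ and $q,y$ lie in one null interval, and that $k(y,q)=0$ otherwise. On the other hand, $[-x',x]$ contains $-y$ but not $q$ exactly when $q,y\in(x,x']$ and $y\ge-x$. For $x=x_0$, the last inequality reads $y\ge a$. For linked $x$, both $y\ge-x$ and $y\ge a$ follow from $y>x$. This proves the first assertion.

The second assertion follows from self-adjointness. If $\kappa=0$, then $N^{2y}:V_{-y}\to V_y$ is onto whenever $y\geq 0$ and $2b\in\Z$, which excludes positive centres. If $2b\notin\Z$, then $V$ is the single string $[-b,-a]$.
\end{proof}

The remaining strings have centre zero, so they are determined by the numbers $\dim V_i$.

We finish this section with the stalk computation on which the main theorem rests. For a function $P$, let $\cK(P)$ be the rank one local system on $\{P\ne0\}$ attached to the sign character of the double cover $w^2=P$. For a non-zero polynomial $P$ on an affine space, let $\IC(P)$ be the intersection complex of $\cK(P)$.

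A non-empty word in the letters $\pm1$ is \emph{primitive} if its sum is zero and no non-empty proper initial subword has sum zero. Such a word has even length, and its first and last letters are opposite. The notion is invariant under reversal and under change of all signs. A \emph{run} of a set of integers is a maximal subset of consecutive integers.

\begin{proposition}\label{stalk}
For $m\ge0$ and $t=(t_0,\ldots,t_{m+1})\in\{\pm1\}^{m+2}$, put
\[
P_t(D_0,\ldots,D_m)=\prod_{j=1}^m(D_j-D_{j-1})\prod_{\substack{0\le j\le m\\ t_j=t_{j+1}}}D_j .
\]
The stalk of $\IC(P_t)$ at $0\in\C^{m+1}$ is $\C[-m]$ if $t$ is primitive, and zero otherwise.
\end{proposition}

\begin{proof}
Let $C=\{D_0=1\}\cong\C^m$. We prove the proposition by induction on $m$, together with the following statement.
\begin{itemize}
\item[$(*)$] Suppose that $t_0=1$, $t_{m+1}=-1$ and $\sum t_j\ge0$. Then $H_c^*(C,\IC(P_t|_C))$ is $\C[-m]$ if $t$ is primitive, and zero otherwise.
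\end{itemize}
For $m=0$ we have $P_t=1$ if $t_0\ne t_1$, and $P_t=D_0$ otherwise. Both statements are then clear. Let $m\ge1$.

\emph{Stalks at $v\ne0$.} Suppose that $D_{j-1}(v)=D_j(v)\ne0$ for some $j$. Take $j'$ maximal with $D_j(v)=\cdots=D_{j'}(v)$. Among the linear factors of $P_t$ vanishing at $v$, only $D_j-D_{j-1}$ is non-zero on the indicator vector of $\{j,\ldots,j'\}$. So near $v$, up to a unit, $P_t$ is one coordinate times a function of the other coordinates. The stalk is then zero.

If there is no such $j$, then near $v$ the polynomial $P_t$ is a unit times
\[
\prod P_{(t_i,\ldots,t_k)}(D_i,\ldots,D_{k-1}),
\]
the product being over the runs $\{i,\ldots,k-1\}$ of $\{j:D_j(v)=0\}$. By induction, the stalk vanishes unless all these words $(t_i,\ldots,t_k)$ are primitive. If they are, it is one-dimensional and lies in even degree.

\emph{Reduction to projective space.} Since $P_t$ is homogeneous, its stalk cohomology at $0$ in degree $i$ is $H^i(\C^{m+1}\setminus0,\IC(P_t))$ for $i\le m$, and is zero for $i>m$. The degree of $P_t$ is $2m+1$ minus the number of sign changes in $t$.

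If $t_0=t_{m+1}$, the degree is odd. Then the monodromy along the fibres of $\C^{m+1}\setminus0\to\PP^m$ is $-1$, and the direct image on $\PP^m$ vanishes. So the stalk is zero, in accordance with the fact that $t$ is not primitive.

Let $t_0\ne t_{m+1}$. Changing all signs of $t$, or reversing both $t$ and the coordinates, changes $P_t$ at most by a sign. So we may assume the hypothesis of $(*)$. As the degree is even, $\IC(P_t)$ is, away from $0$, the pull-back of an intersection complex $K$ on $\PP^m$. On the chart $D_j=1$, the complex $K$ is $\IC(P_t|_{D_j=1})$.

\emph{The hyperplane at infinity.} Let $B=\PP^m\setminus C$. We claim that $H^*(B,K)=0$. By the description of the stalks, $K|_B=0$ unless $(t_0,\ldots,t_p)$ is primitive for some $p\le m$. Such a $p$ is unique, and $K|_B$ is then extended by zero from
\[
C'=\{D_0=\cdots=D_{p-1}=0,\ D_p=1\}.
\]
Put $t'=(1,t_{p+1},\ldots,t_{m+1})$. On the chart $D_p=1$ we have
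\[
P_t=(1-D_{p-1})\,P_{(t_0,\ldots,t_p)}(D_0,\ldots,D_{p-1})\,P_{t'}(1,D_{p+1},\ldots,D_m).
\]
The first factor has a holomorphic square root on the neighbourhood $|D_{p-1}|<1$ of $C'$. Therefore $K|_{C'}$ is a shift of $\IC(P_{t'}|_{C'})$. The word $t'$ is shorter than $t$, begins with $1$, ends with $-1$, and has sum $1+\sum t_j>0$. By $(*)$ for $t'$ we get $H_c^*(C',K)=0$, which proves the claim.

Thus $H^*_c(C,K)=H^*(\PP^m,K)$. The left side vanishes in degrees below $m$, by Artin's vanishing theorem on the affine variety $C$. The local system is self-dual, so Poincar\'e duality shows that the right side also vanishes in degrees above $m$. Both sides are therefore concentrated in degree $m$.

\emph{The Euler characteristic.} For $Z\subset\{1,\ldots,m\}$, let $C_Z$ be the set of points of $C$ at which exactly the $D_j$ with $j\in Z$ vanish, and at which adjacent non-zero coordinates are distinct. The stalks of $K$ on $C$ vanish outside these sets. On each $C_Z$ they have constant Euler characteristic $0$ or $1$.

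If $\{0,\ldots,m\}\setminus Z$ has a run not containing $0$, scaling its coordinates is a free action of $\C^\times$ on $C_Z$. Then $\chi_c(C_Z)=0$. Otherwise $Z=\{q,\ldots,m\}$ with $1\le q\le m+1$, and the ratios $D_j/D_{j-1}$ identify $C_Z$ with $(\C\setminus\{0,1\})^{q-1}$. Hence
\[
\chi_c(C,K)=(-1)^m+\sum_{\substack{1\le q\le m\\ (t_q,\ldots,t_{m+1})\text{ primitive}}}(-1)^{q-1}.
\]
The sums of the final subwords of $t$ start at $-1$ and end at a non-negative number. So $(t_q,\ldots,t_{m+1})$ is primitive for exactly one $q\ge0$. This $q$ has the parity of $m$, and it is zero exactly when $t$ is primitive. Thus $\chi_c(C,K)$ is $(-1)^m$ for primitive $t$, and zero otherwise. This proves $(*)$.

Finally, as $H^*(\PP^m,K)$ is concentrated in degree $m$, the Gysin sequence gives $H^i(\C^{m+1}\setminus0,\IC(P_t))=H^i(\PP^m,K)$ for $i\le m$. The proposition follows.
\end{proof}

\section{Case $\kappa\ne1$}

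Let $J=\{y_1<\cdots<y_s\}$ be a possibly empty set of linked numbers, and put $y_0=-a$, $y_{s+1}=b$. Remove from $\phi_\pi$ one copy of $[-y,y]_\rho\oplus[-y,y]_{\rho^*}$ for each $y\in J$. This is possible also for $\kappa=-1$, since then $\dim U_y$ is even. Let $\tau_J$ be the tempered representation with the resulting parameter and with sign function $\epsilon$. Put
\[
L_J=L\big(\delta([\nu^{-y_1}\rho,\nu^{y_0}\rho]),\ldots,\delta([\nu^{-y_{s+1}}\rho,\nu^{y_s}\rho]);\tau_J\big).
\]

\begin{thrm}\label{thmbad}
Suppose that $\kappa\ne1$. The representations $L_J$ are pairwise non-isomorphic, and the following equalities hold in $R(G)$:
\[
\delta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\pi=\sum_JL_J,\qquad
\zeta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\widehat\pi=\sum_J\widehat{L_J}.
\]
\end{thrm}

\begin{proof}
The set $J$ is recovered from $L_J$ as the set of upper ends of its segments other than $-a$. This gives the first assertion.

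Here $z=0$ and $(u_x,u_x)=0$ for all $x$. If $J=\{x:u_x\ne0\}$, the maximal null intervals are therefore the $(y_l,y_{l+1}]$. By Lemma \ref{strings} and a comparison of dimensions, $N(0,u)$ lies in the orbit $\cO_J$ given by the parameter of $L_J$.

So the orbits meeting $S$ are exactly the $\cO_J$, and $\cO_J\cap S$ is open and dense in the vector space $\bigoplus_{x\in J}U_x$. No string corresponds to a summand of good parity, so the stabilizers in $H$ are connected and only the constant local system occurs. Its intersection complex is the constant sheaf on this vector space. By Lemma \ref{slice}, each $L_J$ occurs once and nothing else occurs. The Aubert involution gives the second equality.
\end{proof}

\section{Case $\kappa=1$}

We write $\epsilon(x)$ for the value of $\epsilon$ on $[-x,x]_\rho$, and $\epsilon_j=\epsilon(x_j)$ for $1\le j\le r$.

\begin{definition}\label{diagram}
Choose integers $0=k_0<k_1<\cdots<k_s=r+1$. Mark each of the pieces $\langle k_{l-1},k_l\rangle$ either as an \emph{arc} or as a \emph{Dyck piece}, so that no two consecutive pieces are both arcs. An index $j\in\{0,\ldots,r+1\}$ is \emph{interior} to $\langle i,k\rangle$ if $i<j<k$. It is \emph{free} if it is not an end of an arc. Such a marked subdivision, together with signs $\eta_0,\ldots,\eta_{r+1}$, is a \emph{diagram} if the following hold.
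\begin{enumerate}[(D1)]
\item Every arc $\langle i,k\rangle$ satisfies $x_i<x_{i+1}$ and $x_{k-1}<x_k$. If $a\ge1$, the first piece is an arc.
\item For $1\le j\le r$, we have $\eta_j=-\epsilon_j$ if $j$ is interior to a Dyck piece, and $\eta_j=\epsilon_j$ otherwise.
\item For every Dyck piece $\langle i,k\rangle$, the word $((-1)^j\eta_j)_{i\le j\le k}$ is primitive.
\item If $j,j'$ are free and $x_j=x_{j'}$, then $\eta_j=\eta_{j'}$.
\item Let $j\in\{0,r+1\}$. If $j$ is not free, or if $x_j=-\vh$, then $\eta_j=1$. If $j$ is free and $[-x_j,x_j]_\rho$ is a non-zero summand of $\phi_\pi$, then $\eta_j=\epsilon(x_j)$.
\end{enumerate}
\end{definition}

Let $\Gamma$ be a diagram. Remove $\bigoplus_{j=1}^r[-x_j,x_j]_\rho$ from $\phi_\pi$, and keep the signs $\epsilon$ on what remains. Then add $[-x_j,x_j]_\rho$, with sign $\eta_j$, for each free $j$. By (D4) and (D5), the signs depend only on the isomorphism classes of the summands.

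The product of all signs is unchanged. Indeed, by (D3) a Dyck piece has an even number of interior indices and equal signs at its two ends. The first fact gives $\prod_{j=1}^r\eta_j=\prod_{j=1}^r\epsilon_j$. This product differs from $\prod_{j\text{ free}}\eta_j$ by the signs at the ends of the maximal chains of consecutive Dyck pieces, and these cancel by the second fact.

We thus obtain the enhanced parameter of a tempered representation $\tau_\Gamma$. Put
\[
L_\Gamma=L\big(\delta([\nu^{-x_k}\rho,\nu^{x_i}\rho]),\ \langle i,k\rangle\text{ an arc of }\Gamma;\ \tau_\Gamma\big).
\]

\begin{thrm}\label{thmgood}
Suppose that $\kappa=1$. The representations $L_\Gamma$ are pairwise non-isomorphic, and the following equalities hold in $R(G)$, where $\Gamma$ runs over all diagrams:
\[
\delta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\pi=\sum_\Gamma L_\Gamma,\qquad
\zeta([\nu^{-b}\rho,\nu^{-a}\rho])\rtimes\widehat\pi=\sum_\Gamma\widehat{L_\Gamma}.
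\]
\end{thrm}

\begin{proof}
Let $w_1,\ldots,w_r$ be the coordinates of $u$ in the chosen orthonormal bases, $w_j$ being a coordinate on $U_{x_j}$. Define functions on $S$ by
\[
D_j=z+w_1^2+\cdots+w_j^2\qquad(0\le j\le r).
\]
The map $D=(D_0,\ldots,D_r)$ is finite and flat. Its target is $\C^{r+1}$ if $a\le\vh$, and the hyperplane $D_0=0$ if $a\ge1$. Its fibres are the $A$-orbits, and $D^{-1}(0)=\{N_0\}$.

\emph{The orbits meeting $S$.} Call $j\in\{0,\ldots,r\}$ a jump if $x_j<x_{j+1}$. Call $Z\subset\{0,\ldots,r\}$ admissible if each of its runs begins and ends with a jump, and if $0\in Z$ when $a\ge1$. To a run $\{i,\ldots,k-1\}$ we attach the arc $\langle i,k\rangle$. In this way admissible sets correspond to the families of disjoint arcs satisfying (D1).

If $i\le k-1$ are jumps, then $(x_i,x_k]$ is null exactly when $D_i=\cdots=D_{k-1}=0$. So the maximal null intervals of $N\in S$ correspond to the arcs of the largest admissible set $Z(N)$ contained in $\{j:D_j(N)=0\}$. By Lemma \ref{strings}, the strings of $N$ with non-zero centre are the $[-x_k,x_i]$ and $[-x_i,x_k]$, for these arcs.

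Let $c_x$ be the indicator function of $(-\infty,x]$ minus that of $(-\infty,-x)$. For $x\ge-\vh$, this is the graded dimension of $[-x,x]$. The two strings of an arc have total graded dimension $c_{x_i}+c_{x_k}$, and the vectors $e_i,f_i$ contribute $c_{x_0}+c_{x_{r+1}}$. So the strings of $N$ with centre zero are the unlinked ones of $\phi_\pi$, together with the $[-x_j,x_j]$ for $j$ free.

Hence $Z(N)$ determines the orbit of $N$, and we denote that orbit by $\cO_Z$ when $Z(N)=Z$. Conversely, the strings determine $Z$. The only arc which can give an empty string is $\langle0,1\rangle$ with $x_1=a-1$. But then $a\ge1$, so some arc starts at $0$, and it is this one exactly when no string with negative centre ends at $-a$.

Let $S_Z\subset S$ be defined by $D_j=0$ for $j\in Z$, and let $S_Z^\circ$ be the part where all other $D_j$ are non-zero. Then
\[
S_Z^\circ\subset\cO_Z\cap S\subset S_Z,
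\]
and $S_Z^\circ$ is dense in $S_Z$ because $D$ is an open map.

\emph{The local systems.} Let $y\ge0$ lie in $b+\Z$. For $N\in\cO_Z$, the symmetric form $(v,N^{2y}v')$ is non-degenerate on $Q_y=V_{-y}/\ker N^{2y}$. The two vectors of norm one in $\det Q_y$ define an equivariant double cover of $\cO_Z$. Let $\cE_y$ be its sign local system. A reflection in the multiplicity space of a string $[-x,x]$ acts on $\det Q_y$ by $-1$ exactly when $x\ge y$. Consequently, for a sign function $\eta$ on the strings of centre zero,
\[
\cL_\eta=\bigotimes_{y:\ \eta(y)=-1}\cE_y\otimes\cE_{y+1}.
\]
Here we put $\eta(y)=1$ whenever $[-y,y]$ is not a string, in particular for $y<0$.

We compute $Q_y$ on $S_Z^\circ$. It is the orthogonal sum of $\bigoplus_{x\ge y}U_x$, with its given form, and of a space $Q'_y$ on which $A$ acts trivially. There are three possibilities.
\begin{itemize}
\item If $y\le-a$, then $Q_y'$ has the basis $e_{-y},f_{-y}$, with Gram determinant $-1$.
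\item If $x_j<y\le x_{j+1}$ and $j\notin Z$, then $y\ge a$. By (\ref{power}), $Q'_y$ is spanned by $f_{-y}$, which has norm $D_j$.
\item If $x_j<y\le x_{j+1}$ and $j\in Z$, or if $y>b$, then $Q'_y=0$.
\end{itemize}
Put $\eta_j=\eta(x_j)$, and let $\chi_\eta$ be the character $\prod_{\eta(x)=-1}\det_{U_x}$ of $A$. In the tensor product above, a value $y$ with $x_j<y<x_{j+1}$ contributes $\cK(D_j)$ twice. So we obtain an $A$-equivariant isomorphism
\begin{equation}\label{locsys}
\cL_\eta|_{S_Z^\circ}\cong\chi_\eta\otimes D^*\cK\Big(\prod_{j\notin Z,\ \eta_j\ne\eta_{j+1}}D_j\Big).
\end{equation}

\emph{The quotient by $A$.} The image $E=D(S_Z)$ is the affine space with coordinates $D_j$, $j\notin Z$. Recall that $D$ is finite and $D^{-1}(0)=\{N_0\}$. By Lemma \ref{slice}, the multiplicity attached to $(Z,\eta)$ is therefore the dimension of the stalk at $0\in E$ of the intersection complex of the $\epsilon$-isotypic part of $D_*\cL_\eta$.

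Over a general point of $E$ we have $w_j=0$ if $j$ is interior to an arc. The other $w_j$ are independently chosen square roots of the non-zero numbers $D_j-D_{j-1}$. So, generically,
\[
D_*\C=\bigoplus_T\cK\Big(\prod_{j\in T}(D_j-D_{j-1})\Big),
\]
where $T$ runs over the sets of indices in $\{1,\ldots,r\}$ not interior to an arc. The group $A$ acts on the summand of $T$ as it acts on $\prod_{j\in T}w_j$. By (\ref{locsys}), the $\epsilon$-isotypic part is zero unless
\begin{equation}\label{agree}
\begin{gathered}
\eta(x)=\epsilon(x)\ \text{ for every unlinked $x$ with $U_x\ne0$,}\\
\eta_j=\epsilon_j\ \text{ for every $j$ interior to an arc.}
\end{gathered}
\end{equation}
If (\ref{agree}) holds, the isotypic part is $\cK(P)$, where
\[
P=\prod_{\substack{1\le j\le r\\ \eta_j\ne\epsilon_j}}(D_j-D_{j-1})\prod_{\substack{j\notin Z\\ \eta_j\ne\eta_{j+1}}}D_j
\]
and $D_j=0$ for $j\in Z$.

\emph{The stalk.} Let $j$ be an end of an arc. If $j\in\{0,r+1\}$, then $\eta_j$ does not enter $P$. Otherwise exactly one index $j'\in\{j-1,j\}$ lies outside $Z$, and $D_j-D_{j-1}=\pm D_{j'}$ on $E$. Changing the single entry $\eta_j$ then changes each of the two products by $\pm D_{j'}^{\pm1}$. This leaves $\IC(P)$ unchanged. We may therefore reset $\eta_j$, at the ends of arcs, to be $\epsilon_j$ if $1\le j\le r$, and $1$ otherwise.

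Now subdivide $\{0,\ldots,r+1\}$ at $0$, at $r+1$, and at each $j\in\{1,\ldots,r\}$ which satisfies $\eta_j=\epsilon_j$ and is not interior to an arc. The arcs of $Z$ are among the resulting pieces. Mark the other pieces as Dyck pieces. This sets up a bijection between the pairs $(Z,\eta)$ satisfying (\ref{agree}) and the data of Definition \ref{diagram} satisfying all conditions except possibly (D3).

Put $t_j=(-1)^j\eta_j$, so that $\eta_j\ne\eta_{j+1}$ means $t_j=t_{j+1}$. Then
\[
P=\prod_{\langle i,k\rangle\text{ Dyck piece}}P_{(t_i,\ldots,t_k)}(D_i,\ldots,D_{k-1}),
\]
and the sets of variables of the factors partition the coordinates of $E$. By Proposition \ref{stalk} and the K\"unneth formula, the stalk of $\IC(P)$ at $0$ is one-dimensional if (D3) holds, and zero otherwise.

The pairs $(Z,\eta)$ of non-zero multiplicity therefore correspond bijectively to the diagrams, and each has multiplicity one. By Theorem \ref{KL}(ii) and our list of strings, the pair attached to $\Gamma$ labels $L_\Gamma$. Distinct pairs are distinct enhanced parameters, so the $L_\Gamma$ are pairwise non-isomorphic. This proves the first equality, and the Aubert involution gives the second.
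\end{proof}

\section{The extreme cases for the length}

We first see why the representations of \cite{KLM,Mu1} are short. If $\pi$ is strongly positive, then its Jordan blocks are distinct and its sign function alternates on consecutive blocks \cite{MT}. If moreover $\kappa\ne1$, then $r=0$ and (\ref{dps}) is irreducible. If $\kappa=1$, the next proposition applies.

\begin{proposition}
Suppose that $\kappa=1$ and $\epsilon_{j+1}=-\epsilon_j$ for $1\le j<r$. Then (\ref{dps}) has length at most four.
\end{proposition}

\begin{proof}
By (D2), the letters $(-1)^j\eta_j$ at the interior indices of a Dyck piece are all equal. By (D3) their sum is zero, so there are no interior indices. A Dyck piece $\langle j,j+1\rangle$ has $\eta_j=\eta_{j+1}$, which forces $j=0$ or $j=r$. For $r\ge1$, a diagram is thus determined by which of these two pieces are Dyck pieces. For $r=0$ there are at most three diagrams: the arc, and the Dyck piece with $\eta_0=\eta_1=\pm1$.
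\end{proof}

The opposite extreme is reached by constant signs. Define
\[
\ell_0=3,\quad\ell_1=4,\quad\ell_2=9,\quad\ell_3=20,\qquad
\ell_r=2\ell_{r-1}+\ell_{r-2}-\ell_{r-3}\quad(r\ge4).
\]
The ratio $\ell_{r+1}/\ell_r$ tends to $2.2469\ldots$

\begin{thrm}\label{thmlength}
The length of (\ref{dps}) and of (\ref{gps}) is at most $\ell_r$. Equality holds if $\kappa=1$, $a\le0$, the numbers $x_1,\ldots,x_r$ are distinct, $\epsilon_1=\cdots=\epsilon_r$, and neither $[a,-a]_\rho$ nor $[-b,b]_\rho$ occurs in $\phi_\pi$.
\end{thrm}

\begin{proof}
If $\kappa\ne1$, the length is at most $2^r\le\ell_r$. Let $\kappa=1$. For $r=0$, the three possible diagrams were listed above, and all of them occur under the stated conditions.

Let $r\ge1$. Then (D2), (D3) and (D5) show that a diagram is determined by its marked subdivision. Every Dyck piece $\langle i,k\rangle$ has $k-i$ odd. Give a piece the weight $T^{k-i}$. The generating series of an arc is $\mathsf a=T/(1-T)$, and that of a piece with $k-i$ odd is $\mathsf d=T/(1-T^2)$. Sequences of such pieces without two consecutive arcs are counted by
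\[
\frac{1+\mathsf a}{1-\mathsf d(1+\mathsf a)}=\frac{1-T^2}{1-2T-T^2+T^3}=1+2T+4T^2+9T^3+20T^4+\cdots.
\]
The coefficient of $T^{r+1}$ is $\ell_r$, which proves the bound.

Under the stated conditions, every such sequence is a diagram. Indeed, give the sign $\epsilon_1$ to both ends of each Dyck piece. Up to a global sign, its word is $(1,\,1,-1,\ldots,1,-1,\,-1)$, with zero or more pairs $1,-1$ in the middle. This word is primitive, and (D1), (D4), (D5) impose no further restriction.
\end{proof}

For every $r$, the bound is attained by a discrete series of an odd orthogonal group. Take $\rho=1$, $a=-\vh$, $b=r+\frac32$, $\phi_\pi=S_4\oplus S_6\oplus\cdots\oplus S_{2r+2}$ and $\epsilon=1$. Then $x_j=j+\vh$.

We write out the case $r=2$. Put $\delta_{ik}=\delta([\nu^{-x_k},\nu^{x_i}])$, and let $\pi(j^{\eta_j},\ldots)$ be the discrete series with summands $S_{2j+2}$ and signs $\eta_j$. Then $\delta_{03}\rtimes\pi(1^+,2^+)$ is the sum of the nine representations
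\begin{gather*}
L(\delta_{03};\pi(1^+,2^+)),\qquad L(\delta_{02};\pi(1^+,3^+)),\qquad L(\delta_{13};\pi(0^+,2^+)),\\
L(\delta_{01};\pi(2^+,3^+)),\qquad L(\delta_{12};\pi(0^+,3^+)),\qquad L(\delta_{23};\pi(0^+,1^+)),\\
L(\delta_{01},\delta_{23};1),\qquad\pi(0^+,1^+,2^+,3^+),\qquad\pi(0^+,1^-,2^-,3^+).
\end{gather*}
The last one comes from the Dyck piece $\langle0,3\rangle$. Its signs differ from those of $\pi$ on both Jordan blocks of $\pi$.

\begin{remark}
Multiplicity one does not extend to two segments. Let $\kappa=1$, $a\le0$ and $r=0$, and suppose that $y\in b+\Z$ satisfies $-a<y<b$. Then $\delta([\nu^{-y}\rho,\nu^y\rho])\rtimes\pi$ is a sum of two tempered representations. For each of them, the linked numbers are $x_1=x_2=y$. In both cases the diagram with arcs $\langle0,1\rangle$ and $\langle2,3\rangle$ gives
\[
L(\delta([\nu^{-y}\rho,\nu^{-a}\rho]),\delta([\nu^{-b}\rho,\nu^y\rho]);\pi).
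\]
So its Aubert dual occurs twice in $\zeta([\nu^{-b}\rho,\nu^{-a}\rho])\times\zeta([\nu^{-y}\rho,\nu^y\rho])\rtimes\widehat\pi$.
\end{remark}

\end{document}
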